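# Sharp thresholds for graph-constrained group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graph-constrained group testing, up to $d$ of the $m$ edges of a network have failed, and we must find them using non-adaptive tests that are connected subgraphs. Spang and Wootters showed that $O(d^2\log m)$ tests suffice on edge expanders with expansion at least $(1/2+\Omega(1))d$.

We show that expansion is needed only for sets of bounded size. The same bound holds for every $(2d+1)$-edge-connected graph, for every expansion greater than $d/2$, and for the $D$-dimensional hypercube whenever $d\le 2D-3$. All three thresholds are sharp.

With more connectivity we obtain a deterministic construction, and we match the unconstrained optimum itself: within a factor $O(\log\log d)$ at edge connectivity $8d$, and within a constant at edge connectivity $\Omega(d\log d)$. Finally, we determine the number of tests for every graph, up to constant factors in that number and in $d$.

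## 1 Introduction

A network has $n$ switches and $m$ links, and up to $d$ of the links are down. An operator can route a probe over any connected set of links and learn whether it got through. The probes must be chosen in advance. How many are needed to name the failed links?

Without the connectivity requirement, this is non-adaptive combinatorial group testing [DH99], where $O(d^2\log m)$ tests suffice. With it, the problem is called *graph-constrained group testing* [HPW+07, CKMS12]. The graph can matter a great deal: a cycle needs $\Omega(m)$ tests.

**Our Question.** The strongest result we know of is due to Spang and Wootters [SW19]. Suppose every set $A$ of at most $\beta n$ vertices has at least $\alpha|A|$ outgoing edges, where $\alpha\ge d(\frac12+\delta(1+\delta))$. They show that $O(e^{1/\delta}d^2\log(m/d)/\beta)$ random tests suffice. They ask for a deterministic construction, for a bound on hypercubes, and for a more general quantity that could replace expansion. This suggests the following question.

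**Question 1.** *Which property of a graph governs the number of tests, and when is that number the same as with no graph at all?*

**Our contributions.** Write $t(m,d)$ for the optimal number of tests in the unconstrained problem. Table 1 compares our bounds with earlier ones.

- **Two sharp thresholds replace expansion.** Our main result, Theorem 4.1, asks for expansion $\epsilon d$, for any fixed $\epsilon>0$, and only until the boundary exceeds $2d$. It also asks that no small connected set containing an edge have at most $d$ outgoing edges. Neither $2d$ nor $d$ can be lowered by one. The theorem covers the whole range $\alpha>d/2$ without the factor $e^{1/\delta}$, and it lowers the minimum cut needed for $O(d^2\log m)$ tests from order $d\log n$ to $2d+1$.

- **Matching the unconstrained optimum.** Theorem 4.5 turns an arbitrary unconstrained design into a connected one, so it applies whatever the value of $t(m,d)$ may be. It also gives a deterministic construction.

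- **A characterization for all graphs.** Theorem 4.6 shows that, up to constants, the problem on any graph splits into unconstrained problems, one for each edge-connectivity class.

| Source | Hypothesis | Number of tests |
|---|---|---|
| [HPW+07] | min-cut $\ge 2d+2$ | $O(d^3\log_d m)$ |
| [CKMS12] | regular, mixing time $\tau$, degree $\Omega(d\tau^2)$ | $O(\tau^2d^2\log(m/d))$ |
| [SW19] | min-cut $\ge5(d+1)\log n$ | $O(d^2\log(m/d))$ |
| [SW19] | $(\beta,\alpha)$-expander, $\alpha\ge d(\frac12+\delta(1+\delta))$ | $O(e^{1/\delta}d^2\log(m/d)/\beta)$ |
| Theorem 4.1 | $(\beta,\alpha)$-expander, $\alpha>d/2$ | $O(d^2\log(m/d)/\beta)$ |
| Theorem 4.1 | min-cut $\ge2d+1$ | $O(d^2\log(m/d))$ |
| Theorem 4.5 | min-cut $\ge(2+\Omega(1))d$ | $O(t(m,3d))$, or $O(d^2\log m)$ deterministically |
| Theorem 4.5 | min-cut $\ge8d\log(2d)$ | $\Theta(t(m,d))$ |

*Table 1. General bounds for connected tests. The first two rows follow the summary in [SW19].*

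**Organization.** Section 2 fixes notation, and Section 3 discusses related work. Section 4 states our results, and Section 5 proves them. Section 6 describes what remains open.

## 2 Setup and Preliminaries

**Graph-theoretic preliminaries.** Let $G=(V,E)$ have $n$ vertices and $m\ge2$ edges. Parallel edges are allowed. Contraction keeps parallel edges and discards loops.

For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one end in $A$. We call $A$ *connected* if it induces a connected subgraph. The graph is a *$(\beta,\alpha)$-edge expander* if $|\partial A|\ge\alpha|A|$ whenever $|A|\le\beta n$. We write $G(p)$ for the random edge set containing each edge independently with probability $p$. Two vertices are *$k$-edge-connected* if $k$ edge-disjoint paths join them.

Besides Menger's theorem and the matrix-tree theorem, we use three classical facts. Each has a deterministic polynomial-time algorithm.

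**Fact 2.1** ([NW61, Tut61]). *A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.*

**Fact 2.2** ([Lov76]). *Suppose all degrees are even and $x$ is not isolated. Then some two edges $xy,xz$ can be replaced by $yz$ without changing the edge connectivity between any two vertices other than $x$.*

**Fact 2.3** ([GH61]). *There is a weighted tree on $V$ in which each edge has weight equal to the size, in $G$, of the cut it defines. The edge connectivity between two vertices is the least weight on the tree path between them.*

**Group testing preliminaries.** A *test* is a set of items. It *separates* an item $e$ from a set $B$ if it contains $e$ and is disjoint from $B$. A family of tests is *$d$-disjunct* if it separates every $e$ from every $B\not\ni e$ with $|B|\le d$. Such a family identifies up to $d$ failures. Conversely, a family that identifies up to $d$ failures is $(d-1)$-disjunct. All our thresholds refer to disjunctness, and $d\ge1$ throughout.

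Let $t(m,d)$ be the least size of a $d$-disjunct family on $m$ items, with $t(0,d)=0$. Taking disjoint unions shows that $t$ is subadditive in $m$. It is known [DR82, Für96, DH99] that
$$\Omega\Big(\min\Big\{m,\frac{d^2\log m}{\log 2d}\Big\}\Big)\le t(m,d)\le O(d^2\log m).\tag{1}$$
Moreover, $t(m,d)=\Theta(d^2)$ when $d^2\le m\le d^{O(1)}$ [KS64]. Logarithms are base 2.

**Graph-constrained group testing.** The items are now the edges of $G$, and each test must form a connected subgraph. Let $t_G(d)$ be the least size of a $d$-disjunct family of connected tests. Then $t(m,d)\le t_G(d)\le m$. Since $m$ tests always suffice, the bounds $O(d^2\log m)$ and $O(d^2\log(m/d))$ are interchangeable for $m\ge2d$.

We say that a family *handles* $E'\subseteq E$ if it separates every $e\in E'$ from every $B\subseteq E\setminus\{e\}$ with $|B|\le d$. Such a family is *built on* edge sets $F_1,\dots,F_k$ if each member is a single edge or has the form $X\cup F_i$ with $X\subseteq E'$.

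## 3 Related Work

**Graph-constrained group testing.** Harvey et al. [HPW+07] introduced the idea of making an unconstrained design connected by means of edge-disjoint spanning trees. Cheraghchi et al. [CKMS12] use random walks. The closest work to ours is [SW19], whose tests are the large components of $G(p)$. We use both trees and random sparsification, but the sparsified graph only has to produce components of bounded size. The adaptive problem is treated in [KZ12].

**Disjunct families.** Our deterministic construction uses the reduction to codes of Kautz and Singleton [KS64], with conditional expectations as in Porat and Rothschild [PR11]. Counting private subsets, which we do in Section 5.3, is a standard lower-bound technique [EFF85, Für96]. Lemma 5.6 is a form of Frankl's bound on intersecting families [Fra78], which we prove by an induction in the style of Talagrand [Tal95].

**Packing and sampling trees.** Lemma 5.3 is the known packing of Steiner trees in Eulerian graphs [FKK03, CS09], applied after doubling every edge. Bodwin et al. [BDKW25] use this doubling for fault-tolerant spanners, where a similar factor of two appears. Lemma 5.2 is a standard source-location argument; see [AIMF02]. Maximum-entropy spanning trees come from [AGM+17], and their determinantal structure from [BP93]. To our knowledge, the counting bound in Theorem 5.1 is new.

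## 4 Our Results

### 4.1 Main result

Our construction first grows small random clusters, called *terminals*. It then links every terminal to one of at most $1/\beta$ chosen terminals, called *roots*, and adds random edges. The algorithm uses three tools stated at the start of Section 5.

> **Algorithm 1.** *Input:* $G$, $d$, parameters $\beta,\epsilon\in(0,1/2]$, and a number of rounds $\tau$.
>
> Set $s=\lceil3/\epsilon\rceil$, $p=1/(2d)$ and $q=1-(1-p)^{2s}$. Run $\tau$ independent rounds. If $\beta n<2s$, a round outputs the components of $G(p)$. Otherwise it runs both samplers below.
>
> **Spanning sampler.**
> 1. Start with $H=\emptyset$ and repeat $s$ times: each component of $(V,H)$ with fewer than $s$ vertices independently picks a uniform boundary edge, and all picks are added to $H$, as in Borůvka's algorithm. The terminals are the final components.
> 2. Apply Lemma 5.2 with $k=2d+1$ to get roots and a multigraph $\Gamma$. Draw a spanning tree $F$ of $\Gamma$ as in Theorem 5.1.
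> 3. Draw $X\sim G(p)$. Output the components of $H\cup F\cup X$.
>
> **Steiner sampler.**
> 1. Draw $H\sim G(q)$. The terminals are its components with at least $s$ vertices. If there are none, output nothing.
> 2. Apply Lemma 5.2 with $k=2d+1$, and then apply Lemma 5.3 to the terminals in $\Gamma$. Choose $F$ uniformly from $F_1,\dots,F_{2d+1}$.
> 3. Draw $X\sim G(q)$. Output the components of $H\cup F\cup X$ that contain a root.

**Theorem 4.1.** *For every $\epsilon\in(0,1/2]$ there is a constant $C_\epsilon$ such that the following holds. Let $\beta\in(0,1/2]$, and suppose that every nonempty connected set $A$ with $|A|\le\beta n$ satisfies*
$$|\partial A|\ge\min\{\epsilon d|A|,\ 2d+1\},\tag{H1}$$
$$|\partial A|\ge d+1\quad\text{if }|A|\ge2.\tag{H2}$$
*Then Algorithm 1, with a suitable $\tau=O_\epsilon(d^2\log m)$, outputs at most $C_\epsilon d^2\log(m)/\beta$ connected tests. They are $d$-disjunct with probability at least $1-1/m$.*

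Taking $\epsilon=1/2$ gives two special cases with absolute constants.

**Corollary 4.2.** *If $G$ is a $(\beta,\alpha)$-edge expander with $\alpha>d/2$, then $t_G(d)=O(d^2\log(m)/\beta)$. If $G$ is $(2d+1)$-edge-connected, then $t_G(d)=O(d^2\log m)$.*

**Remark 4.3 (Optimality).** For constant $\beta$ and $\epsilon$, the bound is the best general one known even without a graph. A factor $1/\beta$ is needed, because $r$ disjoint copies of a graph require $r$ times as many tests. The next proposition shows that neither $d+1$ in (H2) nor $2d+1$ in (H1) can be decreased. Our guarantee is weaker than that of [SW19] in one respect: they state a failure probability of $m^{-\Omega(d)}$.

**Proposition 4.4.** *For every $d$ there are arbitrarily large simple graphs of each of the following kinds:*

*(a) $(1/6,d/2)$-edge expanders with $t_G(d)\ge n/3$;*

*(b) $2d$-edge-connected graphs with $t_G(d)\ge n/(2d+1)$.*

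*Proof.* (a) Take a clique on $\mathbb Z_N$ with $N\ge3d$. For each $i\in\mathbb Z_N$ add a new edge $u_iv_i$. Join $u_i$ to the first $\lceil d/2\rceil$ of the vertices $i+1,\dots,i+d$, and join $v_i$ to the rest. A set with $a\le N/2$ clique vertices and $b$ other vertices has boundary at least $aN/2+bd/2-ad\ge(a+b)d/2$. The only connected test separating $u_iv_i$ from the $d$ edges of $\partial\{u_i,v_i\}$ is $u_iv_i$ itself.

(b) Arrange copies $Q_1,\dots,Q_N$ of $K_{2d+1}$ in a ring. Join $Q_i$ to $Q_{i+1}$ by a matching $M_i$ of size $d$. Every cut either splits a clique or contains two matchings, so it has at least $2d$ edges. For each $i$, some test touches $Q_i$ and avoids $M_i$. These tests are distinct, since deleting $M_i\cup M_j$ disconnects $Q_i$ from $Q_j$. ∎

### 4.2 Matching the unconstrained optimum

With more connectivity, we can compare $t_G(d)$ with the true optimum.

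**Theorem 4.5.** *Let $\beta\in(0,1/2]$. Suppose every nonempty set of at most $\beta n$ vertices has at least $K$ boundary edges.*

*(a) If $K\ge(2+\delta)d$ with $\delta\in(0,1]$, then $t_G(d)=O\big(t(m,3d)/(\delta\beta)\big)$. Also, a deterministic polynomial-time algorithm finds a $d$-disjunct family of $O\big(d^2\log(m)/(\delta^2\beta)\big)$ connected tests.*

*(b) If $K\ge8d$, then*
$$t_G(d)=O\left(\Big(1+\frac{\log\log 4d}{\log(K/d)}\Big)\frac{t(m,d)}{\beta}\right).$$

One may take $K=\lceil\alpha\rceil$ for a $(\beta,\alpha)$-edge expander, or take $\beta=1/2$ and let $K$ be the minimum cut. For constant $\beta$, part (b) gives $t_G(d)=\Theta(t(m,d))$ once $K\ge8d\log(2d)$. For constant $\beta,\delta$ and $d^2\le m\le d^{O(1)}$, part (a) gives the optimal $\Theta(d^2)$, with no logarithm.

We now turn to arbitrary graphs. Call two vertices equivalent if they are equal or $(k+1)$-edge-connected. The equivalence classes are the *$k$-classes*. Assign each edge to the class of one of its ends, and let $m_S$ be the number of edges assigned to the class $S$. Define
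$$\Psi_k(G)=\min_{\text{assignments}}\ \sum_S t(m_S,k).$$

**Theorem 4.6.** *For every graph $G$ and every $d\ge2$,*
$$\Psi_{\lfloor d/2\rfloor}(G)\ \le\ t_G(d)\ \le\ 12\,\Psi_{3d}(G).$$

Some change in $d$ is unavoidable in a bound of this form. For the graphs of Proposition 4.4(b), $\Psi_{2d-1}(G)=t(m,2d-1)$, while $t_G(d)$ is linear in $n$.

### 4.3 Instantiations for particular graphs

Spang and Wootters show that a simple $D$-regular graph needs all $m$ tests when $d\ge2D-2$. For the following two families, Theorem 4.1 gives $O(d^2\log m)$ tests for every $d\le2D-3$. This locates the transition exactly.

**Regular expanders.** Fix $c\in(0,1]$. Let $G$ be a simple $D$-regular $(1/2,cD)$-edge expander with $D\ge2/c$. Then (H1) holds with $\epsilon=c/2$. For (H2), sets with $2\le|A|\le D-1$ have
$$|\partial A|\ge|A|(D-|A|+1)\ge2D-2,$$
and larger sets have $|\partial A|\ge cD^2\ge2D$.

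**Hypercubes.** Let $G$ be the hypercube of dimension $D\ge6$, and take $\beta=1/2$. The edge-isoperimetric inequality [Har64] states that $|\partial A|\ge g(|A|)$, where $g(a)=a(D-\log a)$. This function is concave. Hence:

- on $[2,2^{D-1}]$ it is at least $2D-2$, which gives (H2);
- on $[5,2^{D-1}]$ it exceeds $4D-6\ge2d$;
- on $[1,4]$ it is at least $a(D-2)\ge ad/4$.

The last two bounds give (H1) with $\epsilon=1/4$. The previous bound for hypercubes was $O(d^3\log_dm)$, for $d<D/2$ [HPW+07].

### 4.4 Overview of approach

The usual random construction separates each pair $(e,B)$ with probability $\Omega(1/d)$ and takes a union bound over $m^{O(d)}$ pairs. At our thresholds, some pairs are separated with probability only about $1/d^2$. This can happen for two reasons. First, $B$ may be nearly a bottleneck of the graph, which a random tree almost always uses. Second, $B$ may nearly surround $e$.

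We show that such pairs are rare. Each pair receives a *level* $j\le d$. Pairs of level $j$ are separated with probability $\Omega(j/d^2)$, and there are only $m^{O(j)}$ of them. The factors of $j$ cancel in the union bound.

As a warm-up, we give the deterministic construction. It shows how to exploit connected sets that are nearly disjoint.

**Proposition 4.7.** *Let $2d<k\le3d$. Let $F_1,\dots,F_k\subseteq E$, with each edge in at most two of them, and let $E'$ be a set of $M\ge2$ edges. In deterministic polynomial time, one can find a family that handles $E'$, is built on the $F_i$, and has size $O\big((\frac{d}{k-2d})^2d^2\log M\big)$.*

*Proof.* Let $r=\lceil dk/(k-2d)\rceil$, and let $L$ be the least multiple of $k$ with $L\ge4r\log M$. Give each $e\in E'$ a uniformly random word $w_e\in[3r]^L$. Write $a(e,f)$ for the number of positions where $w_e$ and $w_f$ agree. Then
$$\mathbb E\sum_{e\ne f}2^{a(e,f)}\le M^2\exp\big(L/(3r)\big).$$
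Fix the symbols one at a time without increasing the conditional expectation. The resulting words satisfy $a(e,f)\le2\log M+L/(3r\ln2)<L/r$.

For each position $x$ and symbol $y$, take the test $\{e:w_e(x)=y\}\cup F_{1+(x\bmod k)}$. There are $3rL=O(r^2\log M)$ tests.

A set $B$ of at most $d$ edges meets at most $2d$ of the $F_i$. So at least $(k-2d)L/k\ge dL/r$ positions use an $F_i$ that avoids $B$. If $e\notin B$, then $w_e$ agrees with a word of $B\cap E'$ in fewer than $dL/r$ positions. Any remaining position gives a separating test. ∎

## 5 Proofs

Our main technical result says that a suitable random spanning tree avoids every set of $d$ edges with probability $\Omega(1/d)$, and that few sets come close to this bound.

**Theorem 5.1.** *Let $\Gamma$ be a $(2d+1)$-edge-connected multigraph whose edges form a subset of $E$. There is a distribution on spanning trees $F$ of $\Gamma$ such that $\eta(B)=\Pr[F\cap B=\emptyset]$ has the following properties, for sets $B\subseteq E$ with $|B|\le d$.*

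*(a) Every such set has $\eta(B)\ge1/(5d)$.*

*(b) For each integer $1\le j\le d$, at most $(m+1)^{5j}$ such sets have $\eta(B)\le j/(5d)$.*

We also need two lemmas.

**Lemma 5.2 (Roots).** *Let $\mathcal S$ be a nonempty family of disjoint connected vertex sets, called terminals. Suppose $|\partial A|\ge k$ for every connected $A$ that contains a terminal and has $|A|\le\beta n$. Then there is a nonempty set $\mathcal R\subseteq\mathcal S$ of at most $1/\beta$ roots with the following property. Form $\Gamma$ by contracting each terminal and then identifying all the roots. In $\Gamma$, the terminals are pairwise $k$-edge-connected.*

**Lemma 5.3 (Backbones).** *Let $S$ be a nonempty set of pairwise $k$-edge-connected vertices in a multigraph. There are edge sets $F_1,\dots,F_k$ such that:*

1. *each forms a connected subgraph containing $S$ (and is empty if $|S|=1$);*
2. *each edge lies in at most two of them;*
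3. *if $A\cap S=\emptyset$, then at most $|\partial A|$ of them meet $\partial A$.*

We first deduce the main theorem, and then prove these three statements.

### 5.1 Proof of Theorem 4.1

Constants in this proof may depend on $\epsilon$. A *pair* is $(e,B)$ with $e\notin B$ and $|B|\le d$. We will give each pair a level $j\in\{1,\dots,d\}$ so that:

- **(L1)** one round separates a pair of level $j$ with probability at least $c_0j/d^2$;
- **(L2)** at most $(m+1)^{C_0j}$ pairs have level $j$.

After $\tau=\lceil(C_0+2)d^2\ln(m+1)/c_0\rceil$ rounds, the probability that some pair is unseparated is then at most $\sum_{j\ge1}(m+1)^{-2j}\le1/m$. There are at most $(m+1)^{d+1}$ pairs in all, so (L2) is automatic at level $d$. We will often use $(1-p)^d\ge1/2$.

If $\beta n<2s$, a round outputs at most $n<2s/\beta$ tests and separates each pair with probability at least $p/2$. All pairs get level $d$. From now on, assume $\beta n\ge2s$.

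Call a nonempty vertex set *small* if it is connected and has at most $\beta n$ vertices. By (H1), every small set has at least $\epsilon d$ boundary edges. A small set with at least $s$ vertices has at least $2d+1$.

In both samplers, every terminal has at least $s$ vertices, so Lemma 5.2 applies. The set $H\cup F$ joins every terminal to a root. In the spanning sampler every vertex lies in a terminal. Each sampler therefore outputs at most $1/\beta$ tests, which gives the size bound.

Put $\gamma=\epsilon/8$. We divide the pairs into three types.

- **Type I:** every small set $A$ has $|\partial A\setminus B|>\gamma d$.
- **Type II:** the pair is not of Type I, but every small set containing both ends of $e$ has more than $2\gamma d$ boundary edges outside $B$.
- **Type III:** all other pairs.

**Type I.** We use the spanning sampler. Consider one repetition of its first step. A component $Y$ that makes a pick chooses an edge of $B$ with probability $x_Y=|\partial Y\cap B|/|\partial Y|$. We have
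$$x_Y\le\frac1{1+\gamma}\le1-\frac\gamma2,\qquad\sum_Yx_Y\le\frac{2d}{\epsilon d}=\frac2\epsilon.$$
For $0\le x\le1-\gamma/2$ we have $1-x\ge(\gamma/2)^{2x}$. This follows from $1-x\ge4^{-x}$ when $x\le1/2$, and is immediate otherwise. Multiplying over all components and all $s$ repetitions gives
$$\Pr[H\cap B=\emptyset]\ge\kappa:=(\gamma/2)^{4s/\epsilon}.$$

Let $\eta_H$ be the function in Theorem 5.1 for the multigraph obtained from $H$. Put $\bar\eta(B)=\Pr[(H\cup F)\cap B=\emptyset]$. By part (a) of that theorem, $\bar\eta(B)\ge\kappa/(5d)$. Give the pair the largest level $j\le d$ with $\bar\eta(B)\ge\kappa j/(10d)$. The independent set $X$ contains $e$ and avoids $B$ with probability at least $p/2$, so (L1) holds.

Suppose $j<d$. Then
$$\Pr_H\Big[\eta_H(B)\le\frac{j+1}{5d}\Big]\ge\frac\kappa2.$$
Otherwise, with probability at least $\kappa/2$, the set $H$ would avoid $B$ and have $\eta_H(B)>(j+1)/(5d)$, contradicting the maximality of $j$.

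For each fixed $H$, part (b) allows at most $(m+1)^{5(j+1)}$ sets $B$ in the displayed event. Averaging over $H$ shows that at most $(2/\kappa)(m+1)^{5(j+1)}$ sets occur at level $j$. Multiplying by the $m$ choices of $e$ gives (L2).

**Two claims for the other types.** We now use the Steiner sampler. For a pair of Type II or III, we will fix a small set $A$ with $|\partial A\setminus B|\le2\gamma d$. Then $|\partial A|\le2d$, so $|A|<s$. Put $W=B\cup\partial A$. Since $|W|\le2d$,
$$\Pr[H\cap W=\emptyset]\ge2^{-4s},\qquad\Pr[X\cap B=\emptyset]\ge2^{-2s}.\tag{2}$$

**Claim 5.4.** *If $H$ avoids $W$ and has a terminal, then $\Pr[F\cap B=\emptyset\mid H]\ge\epsilon/4$.*

*Proof.* No terminal meets $A$, because $H$ avoids $\partial A$ and $|A|<s$. By Lemma 5.3, the number of $F_i$ that meet $B$ is at most
$$|\partial A|+2|B\setminus\partial A|\le|\partial A|+2\big(d-|\partial A|+2\gamma d\big)\le2d-\frac{\epsilon d}2.$$
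The remaining fraction is at least $(1+\epsilon d/2)/(2d+1)\ge\epsilon/4$. ∎

**Claim 5.5.** *Let $U$ be a set of edges with both ends in $Z\subseteq V$. Let $Y_0\subseteq Z$ be connected, and let $r\le2s$. Suppose $|\partial Y\cap U|\ge\gamma d$ for every connected $Y$ with $Y_0\subseteq Y\subseteq Z$ and $|Y|<r$. Then, with probability at least $(\gamma/4)^r$, at least $r$ vertices are reachable from $Y_0$ in $G(q)\cap U$.*

*Proof.* View $G(q)$ as the union of $2s$ independent copies of $G(p)$, and expose them one at a time, starting from $Y=Y_0$. While $|Y|<r$, the next copy contains an edge of $\partial Y\cap U$ with probability at least $1-\exp(-\gamma/2)\ge\gamma/4$. Add the other end of that edge to $Y$. At most $r$ consecutive successes are needed. ∎

**Type II.** Choose a small set $A$ with $|\partial A\setminus B|\le\gamma d$. Every small $Y$ containing both ends of $e$ has
$$|\partial Y\setminus W|>2\gamma d-\gamma d=\gamma d.$$
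Apply Claim 5.5 to $H$, with $Z=V$, $U=E\setminus W$, $r=2s$, and $Y_0$ the two ends of $e$. When it succeeds, one end of $e$ lies in a terminal. This event is independent of $H\cap W$.

By (2) and Claim 5.4, with constant probability $H\cup F$ avoids $B$ and joins an end of $e$ to a root. Independently, $X$ contains $e$ and avoids $B$ with probability at least $p2^{-2s}$. So the pair is separated with probability $\Omega(1/d)$, and we give it level $d$.

**Type III.** Choose a small set $A$ containing both ends of $e$ with
$$j:=|\partial A\setminus B|\le2\gamma d=\epsilon d/4.$$
By (H2), $|\partial A|>d\ge|B|$. Hence
$$j\ge1,\qquad|B\setminus\partial A|<j,\qquad|\partial A|\le d+j.\tag{3}$$

Give the pair level $j$. It is determined by $e$, the set $A$ of fewer than $s$ vertices, and the set $B\,\triangle\,\partial A$ of fewer than $2j$ edges. There are no isolated vertices, so $n\le2m$, and (L2) follows.

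For (L1), we show that growth is easy both inside and outside $A$.

*Inside $A$.* Let $Y\subsetneq A$ be connected and contain both ends of $e$. Then $|\partial Y|>d$ by (H2). Also $|\partial(A\setminus Y)|\ge\epsilon d$, by applying (H1) to a component of $A\setminus Y$. The number of edges between $Y$ and $A\setminus Y$ is therefore
$$\tfrac12\big(|\partial Y|+|\partial(A\setminus Y)|-|\partial A|\big)>\tfrac12(\epsilon d-j).$$
By (3), at least $(\epsilon d-3j)/2\ge\gamma d$ of these edges avoid $B$.

*Outside $A$.* Let $Y$ be connected and disjoint from $A$, with $1\le|Y|<s$. Suppose $a$ of its boundary edges go to $A$ and $b$ go elsewhere. If $a>0$, then $A\cup Y$ is small, so
$$d<|\partial(A\cup Y)|=|\partial A|-a+b\le d+j-a+b.$$
Thus $b>a-j$, which also holds when $a=0$. Since $a+b\ge\epsilon d$, we get $b>(\epsilon d-j)/2$. By (3), at least $\gamma d$ of these $b$ edges avoid $B$.

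Now consider four events for $X$.

1. It contains $e$. This has probability at least $p$.
2. It joins every vertex of $A$ to an end of $e$, using edges inside $A$ that are not in $B\cup\{e\}$. This has probability at least $(\gamma/4)^s$, by Claim 5.5 with $Z=A$ and $r=|A|$.
3. It contains an edge of $\partial A\setminus B$. This has probability at least $1-(1-p)^j\ge pj/2$.
4. It avoids $B$. This has probability at least $2^{-2s}$.

These events depend on disjoint sets of edges, so all four occur with probability $\Omega(j/d^2)$. Fix such an $X$. It joins $e$ to some vertex $w\notin A$.

Apply Claim 5.5 to $H$, with $Z=V\setminus A$, $Y_0=\{w\}$, $r=s$, and $U$ the edges inside $Z$ that are not in $B$. Since $U\cap W=\emptyset$, with constant probability $w$ lies in a terminal and $H$ avoids $W$. By Claim 5.4, $F$ then avoids $B$ with constant probability. In that case the component of $H\cup F\cup X$ containing $e$ has a root and avoids $B$. This proves (L1), and completes the proof of Theorem 4.1. ∎

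### 5.2 Trees, roots and backbones

*Proof of Theorem 5.1.* If $\Gamma$ has one vertex, take $F=\emptyset$. Otherwise, put $\theta=4/(4d+1)$.

**Choosing the distribution.** Double every edge of $\Gamma$ and apply Fact 2.1. This gives $2d+1$ spanning trees that together use each edge at most twice. For weights $w\ge0$ on the edges, define
$$\Phi(w)=\ln\sum_F\exp(-w(F))+\theta\sum_bw_b,$$
where the first sum is over all spanning trees.

The lightest of our $2d+1$ trees has weight at most $\frac2{2d+1}\sum_bw_b$. Hence $\Phi(w)\ge(\theta-\frac2{2d+1})\sum_bw_b$. The coefficient is positive, so $\Phi$ attains its minimum on $w\ge0$.

Fix a minimizer, and draw $F$ with probability proportional to $\exp(-w(F))$. Every partial derivative of $\Phi$ at the minimizer is nonnegative. This says that $\Pr[b\in F]\le\theta$ for every edge $b$. Weights with this property can also be computed in polynomial time [AGM+17].

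**A determinant formula.** Let $\chi_b$ be the signed incidence vector of $b$, with the coordinate of one fixed vertex deleted. Put
$$L=\sum_b\exp(-w_b)\chi_b\chi_b^{\mathsf T},\qquad v_b=\exp(-w_b/2)L^{-1/2}\chi_b,$$
and put $v_b=0$ for elements of $E$ that are not edges of $\Gamma$. Then $\sum_bv_bv_b^{\mathsf T}=I$. By the matrix-tree theorem,
$$\eta(B)=\det(I-M),\qquad\text{where }M=\sum_{b\in B}v_bv_b^{\mathsf T}.$$
Taking $B=\{b\}$ shows that $\|v_b\|^2=\Pr[b\in F]\le\theta$.

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $M$. For $|B|\le d$, their sum is at most $d\theta<1$. So
$$\eta(B)=\prod_i(1-\lambda_i)\ge1-d\theta=\frac1{4d+1}\ge\frac1{5d}.$$
This proves (a).

**Counting the sets that are hard to avoid.** Suppose $\eta:=\eta(B)\le j/(5d)\le1/5$. If $\lambda_1\le1/2$, then $\eta\ge\prod_i4^{-\lambda_i}\ge1/4$, which is impossible. So $\lambda_1>1/2$, and
$$\eta\ge(1-\lambda_1)\Big(1-\sum_{i\ge2}\lambda_i\Big)\ge(1-\lambda_1)\lambda_1\ge\frac{1-\lambda_1}2.$$
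It follows that
$$\sum_{b\in B}v_b^{\mathsf T}Mv_b=\operatorname{tr}M^2\ge\lambda_1^2\ge1-4\eta.$$
Since $\sum_{b\in B}\|v_b\|^2\le1$, there is an edge $f\in B$ with $v_f\ne0$ for which the unit vector $x=v_f/\|v_f\|$ satisfies $x^{\mathsf T}Mx\ge1-4\eta$.

Define $Y_f=\{b\in E:\langle v_b,x\rangle^2\ge\theta/2\}$. This set depends only on $f$. The numbers $\langle v_b,x\rangle^2$ are at most $\theta$ and sum to $1$ over $E$. Therefore
$$\frac\theta2|Y_f\setminus B|\le1-x^{\mathsf T}Mx\le4\eta,\qquad\frac\theta2|B\setminus Y_f|\le\theta|B|-x^{\mathsf T}Mx\le4\eta.$$
As $1/\theta\le5d/4$, we obtain $|B\,\triangle\,Y_f|\le16\eta/\theta\le4j$. The set $B$ is determined by $f$ and this symmetric difference. That leaves at most $m(m+1)^{4j}$ possibilities, proving (b). ∎

*Proof of Lemma 5.2.* Work in the graph with every terminal contracted. Call a nonempty $\mathcal R\subseteq\mathcal S$ *sufficient* if every vertex set that meets $\mathcal S$ and avoids $\mathcal R$ has at least $k$ boundary edges. By Menger's theorem, a sufficient set gives the required connectivity. The set $\mathcal S$ is sufficient, so we may take a minimal sufficient $\mathcal R$. We may assume $|\mathcal R|\ge2$.

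For each $r\in\mathcal R$, minimality gives a set $X_r$ with $X_r\cap\mathcal R=\{r\}$ and $|\partial X_r|<k$. Choose $X_r$ inclusion-minimal. It is then connected, so it represents more than $\beta n$ vertices of $G$. For $r\ne r'$,
$$|\partial(X_r\setminus X_{r'})|+|\partial(X_{r'}\setminus X_r)|\le|\partial X_r|+|\partial X_{r'}|<2k.$$
One of the two differences thus has fewer than $k$ boundary edges. It still contains its root, so minimality forces $X_r\cap X_{r'}=\emptyset$. Hence $|\mathcal R|\le1/\beta$. ∎

*Proof of Lemma 5.3.* Double every edge, and apply Fact 2.2 until all vertices outside $S$ are isolated. This leaves a $2k$-edge-connected multigraph on $S$. Its edges represent edge-disjoint trails of the doubled graph, with ends in $S$.

Take $k$ edge-disjoint spanning trees by Fact 2.1. Let $F_i$ consist of the original edges on the trails of the $i$th tree. The first two properties follow. For the third, a trail with both ends outside $A$ that meets $\partial A$ uses at least two of the $2|\partial A|$ copies of its edges. ∎

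### 5.3 Proof of Theorem 4.5

We begin with an inequality for intersecting families.

**Lemma 5.6.** *Let $0<u<1/2$ and $\rho=u/(1-u)$. Let $\mu$ be the law of a random subset of a finite set that contains each element independently with probability $u$. If $|Y\cap Y'|\ge h$ for all $Y\in\mathcal F$ and $Y'\in\mathcal F'$, where $h\ge0$ is an integer, then $\mu(\mathcal F)\mu(\mathcal F')\le\rho^{2h}$.*

*Proof.* We induct on the size of the ground set. The cases of $h=0$ and of an empty ground set are trivial. We may assume both families are closed under supersets.

Let $a_1\ge a_0$ be the measures of $\mathcal F$ conditional on the last element being present and absent. Define $b_1\ge b_0$ likewise for $\mathcal F'$. By induction, $a_0b_1$ and $a_1b_0$ are at most $\rho^{2h}$, and $y:=a_1b_1/\rho^{2h}\le\rho^{-2}$.

If $y\le1$, we are done. Otherwise $a_0/a_1$ and $b_0/b_1$ are at most $1/y$, so
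$$\mu(\mathcal F)\mu(\mathcal F')\le\rho^{2h}\cdot y\big(u+(1-u)/y\big)^2.$$
The factor after $\rho^{2h}$ is convex in $y$, and equals $1$ at both $y=1$ and $y=\rho^{-2}$. ∎

The next two propositions use the same construction. Start with an unconstrained design on twice as many items as needed. Give each test $c$ independent uniform colors from $[k]$. For $J\subseteq[k]$, call a test *$J$-dead* if all its colors lie in $J$.

Each proof defines *good* items, including every item $x$ for which $\{x\}$ is a test, and shows that some coloring makes at least half the items good. We identify $E'$ with a set of good items and delete the other items. We keep the singleton tests. We replace every other test $T$ by the sets $(T\cap E')\cup F_i$, one for each of its colors $i$. This multiplies the number of tests by at most $c$.

**Proposition 5.7.** *Let $2d<k\le3d$, and let $F_1,\dots,F_k\subseteq E$, with each edge in at most two of them. Put $c=\lceil\ln9/\ln(k/2d)\rceil$. Any set $E'$ of $M$ edges is handled by a family of size at most $2c\,t(M,3d)$ built on the $F_i$.*

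*Proof.* Start with a $3d$-disjunct family on $2M$ items, of size at most $2t(M,3d)$. Fix an item $x$ with no singleton test. For a set $B$ of at most $d$ other items, let $R(B)$ be the set of tests separating $x$ from $B$.

Call $x$ good if, for every such $B$ and every set $J$ of $2d$ colors, some test in $R(B)$ is not $J$-dead. Any $d$ edges meet at most $2d$ of the $F_i$, so good items are handled.

For any two such sets $B,B'$, we have $|R(B)\cap R(B')|\ge d+1$. Otherwise, add to $B\cup B'$ one item other than $x$ from each test in the intersection. This gives at most $3d$ items from which $x$ cannot be separated.

For fixed $J$, tests are $J$-dead independently with probability $(2d/k)^c\le1/9$. Apply Lemma 5.6 with $\mathcal F=\mathcal F'$ the family of supersets of the sets $R(B)$. The probability that the dead tests contain some $R(B)$ is at most $8^{-(d+1)}$. There are at most $2^{3d}$ sets $J$, so $x$ is good with probability at least $7/8$. ∎

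The second proposition keeps the parameter $d$ unchanged. The idea is that a failure in one of the $F_i$ is not a failure in $E'$, which leaves part of the disjunctness unused.

**Proposition 5.8.** *Let $k\ge2d$, and let $E',F_1,\dots,F_k$ be pairwise disjoint subsets of $E$. Then $E'$ is handled by a family built on the $F_i$ of size*
$$O\Big(1+\frac{\log\log4d}{\log(k/d)}\Big)\,t(m,d).$$

*Proof.* If $m\le d$, then $t(m,d)=m$ and single edges suffice. Otherwise, start with a $d$-disjunct family on $2m$ items with $N\le2t(m,d)=O(d^2\log m)$ tests.

Call an item $x$ with no singleton test good if the following holds. For every set $J$ of $j\le d$ colors, some set of at most $j$ other items meets every $J$-dead test containing $x$.

Good items are handled. Indeed, let $J$ index the $F_i$ that meet $B$, and put $j=|J|$. Then $|B\cap E'|\le d-j$. Separate $x$ from $B\cap E'$ together with the $j$ items above. The resulting test is not $J$-dead.

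We set aside two exceptional groups of items, and then analyze the random coloring.

**Private sets.** Let $\ell$ be the least positive integer with $\sum_{i=1}^{\ell+1}\binom Ni>m/4$. Different items lie in different nonempty sets of tests, so $2^N>2m$. Hence $\ell$ exists and $\ell+1\le N$.

A nonempty set of tests is *private* to $x$ if $x$ is the only item in all of them. At most $m/4$ items without singleton tests have a private set of size at most $\ell$. For $\ell=1$ there are none, and for $\ell>1$ this follows from the minimality of $\ell$. Set these items aside. For each remaining $x$ without a singleton test, any $\ell$ or fewer tests containing $x$ share another item.

Put $y=3N/(\ell+1)\ge3$. The usual binomial estimate gives $y^{\ell+1}>m/4$, so $\log m=O(\ell\log y)$. Together with $N=O(d^2\log m)$, this gives $y/\log y=O(d^2)$. Therefore
$$N/\ell=O(d^2\log2d).\tag{4}$$

**Large residues.** Let $r_i(x)$ be the least number of tests separating $x$ from a set of $i$ other items. Choose $i+1$ distinct items in random order. By symmetry, a fixed test contains the last one and none of the others with probability at most $1/(i+1)$. So the average of $r_i(x)$ over $x$ is at most $N/(i+1)$.

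For each power of two $h\le d$, Markov's inequality shows that at most an $h/(16d)$ fraction of the items have $r_{\lfloor h/2\rfloor}(x)>32Nd/h^2$. Summing over $h$, at most $m/4$ items have this property for some $h$. Set them aside too.

For each remaining $x$ and each $1\le j\le d$, take $h\le j<2h$. We find at most $\lfloor j/2\rfloor$ other items that meet all tests containing $x$, except for a set $\Omega_j$ of at most $128Nd/j^2$ tests.

**The coloring.** Fix a remaining item $x$ with no singleton test. Another $\lceil j/2\rceil$ items can meet any $z=\lceil j/2\rceil\ell$ tests of $\Omega_j$. So $x$ is good unless, for some $J$ of size $j\ge1$, at least $z$ tests of $\Omega_j$ are $J$-dead. For fixed $J$, this has probability at most
$$\left(\frac{3|\Omega_j|}{z}\Big(\frac jk\Big)^c\right)^z.$$
By (4), for $c\ge5$ the base is at most
$$C\Big(\frac dj\Big)^3\log(2d)\Big(\frac jk\Big)^c\le C\log(2d)\Big(\frac dk\Big)^{c-2}\Big(\frac jk\Big)^2,$$
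where $C$ is an absolute constant.

Since $k\ge2d$, some $c=O(1+\log\log(4d)/\log(k/d))$ makes this at most $(j/(15k))^2$. As $2z\ge j$, the probability that $x$ is not good is at most
$$\sum_{j\ge1}\binom kj\Big(\frac j{15k}\Big)^j\le\sum_{j\ge1}5^{-j}=\frac14.$$
The expected number of items that are not good is at most $m/4+m/4+2m/4=m$. So some coloring has at least $m$ good items. ∎

*Proof of Theorem 4.5.* Apply Lemma 5.2 with every vertex as a terminal. The resulting $\Gamma$ is $K$-edge-connected. Any edge set containing a spanning tree of $\Gamma$ has at most $1/\beta$ components in $G$. Replacing a test by its components preserves separation, so it suffices to build on connected spanning subgraphs of $\Gamma$.

For (a), put $k=\lceil(2+\delta)d\rceil$ and take $F_1,\dots,F_k$ from Lemma 5.3. Apply Propositions 5.7 and 4.7 with $E'=E$. The roots can be found by maximum-flow computations, so the second construction runs in deterministic polynomial time.

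For (b), put $k=\lfloor K/4\rfloor\ge2d$. Fact 2.1 gives $2k$ edge-disjoint spanning trees of $\Gamma$. Partition $E$ into two parts, each containing $k$ of the trees. Handle each part by Proposition 5.8, using the trees in the other part. Finally, $\log(k/d)\ge\frac14\log(K/d)$. ∎

### 5.4 Proof of Theorem 4.6

**Upper bound.** Fix an assignment attaining $\Psi_{3d}(G)$. For each $3d$-class $S$, apply Lemma 5.3 with $k=3d$. Then apply Proposition 5.7, for which $c=6$, to the edges assigned to $S$. Each of these edges has an end in $S$, so every resulting test is connected. The total number of tests is at most $12\sum_St(m_S,3d)$.

**Lower bound.** Put $k=\lfloor d/2\rfloor$, and let $\mathcal T$ be a $d$-disjunct family of connected tests. In the tree of Fact 2.3, contract all edges of weight greater than $k$. This gives a tree whose nodes are the $k$-classes. Root it arbitrarily, and let $A_S$ be the union of $S$ and its descendants. Then $|\partial A_S|\le k$.

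The *top classes* of a test are the classes it touches for which it touches no proper ancestor. We count tests according to their top classes.

Let $E_S$ be the set of edges inside $A_S$ with an end in $S$. These sets are disjoint. Take $e\in E_S$ and $B\subseteq E_S\setminus\{e\}$ with $|B|\le k$. Some test separates $e$ from $B\cup\partial A_S$. Being connected, it stays inside $A_S$, so its only top class is $S$. Thus the tests whose only top class is $S$ restrict to a $k$-disjunct family on $E_S$. There are at least $t(|E_S|,k)$ of them.

Every edge $e$ outside $\bigcup_SE_S$ joins two classes $S,S'$, neither an ancestor of the other. Take a test separating $e$ from $(\partial A_S\cup\partial A_{S'})\setminus\{e\}$. Its top classes are exactly $S$ and $S'$, and $e$ is its only edge between $A_S$ and $A_{S'}$. So different such edges give different tests, none of which has been counted already.

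Assign $E_S$ to $S$, and assign each remaining edge to the class of either end. Since $t(M+1,k)\le t(M,k)+1$,
$$|\mathcal T|\ge\sum_St(|E_S|,k)+\Big|E\setminus\bigcup_SE_S\Big|\ge\sum_St(m_S,k)\ge\Psi_k(G).\qquad∎$$

**Remark 5.9.** The assignment in the lower bound can be computed in polynomial time. Compute it for $k=3d$, and handle each class either by Proposition 4.7 or by single edges, whichever uses fewer tests. By (1), this gives a deterministic polynomial-time construction of $O(\log2d)\cdot t_G(6d)$ connected, $d$-disjunct tests on every graph.

## 6 Conclusion

Small cuts govern graph-constrained group testing. We have found sharp cut thresholds for $O(d^2\log m)$ tests, and a characterization for all graphs up to constants. Our results stop short in three places.

1. The ideal statement is that $t_G(d)=O(t(m,d))$ for every $(2d+1)$-edge-connected graph. We prove this conclusion when the connectivity is at least $8d\log(2d)$. At connectivity $8d$ we lose a factor $O(\log\log d)$, and at $2d+1$ we prove only $O(d^2\log m)$. By Theorem 4.5(a), the inequality $t(m,3d)=O(t(m,d))$ would remove the loss for connectivity $(2+\Omega(1))d$.

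2. Our deterministic bound of $O(d^2\log m)$ needs connectivity $(2+\Omega(1))d$. Can Theorem 4.1 be derandomized at its thresholds?

3. We have not optimized $C_\epsilon$, and our proof makes it at least exponential in $1/\epsilon$. What is the true dependence on $\epsilon$?
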